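# Degrees of Freedom of Rank-Constrained MIMO Networks with Any Number of Hops or Any Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Krishnamurthy and Jafar found rank-mismatch bounds for the 2×2×2 MIMO network. They proved that these bounds and the cut-set bounds are tight in the symmetric case, and left the general case open. We prove that cut-set and rank-mismatch bounds give the entire degrees-of-freedom (DoF) region for all antenna numbers, all ranks and any number of hops. We also determine the DoF region of the single-hop $K$-user MIMO interference channel for all $K$, all antenna numbers and all ranks. Both results are for generic time-varying channels.

## 1. Introduction

### Model

Node $u$ has $m_u$ transmit antennas and $n_u$ receive antennas. Node $v$ receives
$$Y_v(t)=\sum_u H_{uv}(t)X_u(t)+Z_v(t),$$
with standard complex Gaussian noise and average input power $P$. The link $u\to v$ has a prescribed rank $r_{uv}\le\min(m_u,n_v)$. As in [1], $H_{uv}(t)$ is the product of an $n_v\times r_{uv}$ matrix and an $r_{uv}\times m_u$ matrix.

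The vector of all factor entries is i.i.d. in time, has a density with bounded support, and is known in advance to all nodes. Relays are causal and full-duplex, and codes are arbitrary. The DoF region is the closure of the set of limits of $R(P)/\log P$ over achievable rate vectors. "Generic" means outside a proper algebraic subset, and hence almost sure.

### Previous results

*Several hops.* The DoF are known for layered two-unicast networks with single antennas [2, 3] and for fully connected full-rank two-hop networks [4]. For rank-constrained MIMO networks, [1] proved the two-hop rank-mismatch bounds, and a more general bound was found independently in [5]. In [1], tightness is proved for two or three hops when all nodes have the same number of antennas and all links in a hop have the same rank. Its authors suggest that their bounds are best possible in general.

*One hop.* The known cases include single antennas [6], symmetric full-rank networks [7–10], the sum DoF with square direct links [11], and two-user and symmetric rank-deficient networks [12]. For arbitrary ranks, [13] gives outer bounds and conditions under which "half the cake" is optimal. To my knowledge, the general region was unknown even for full-rank links.

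Jafar conjectured that linear schemes are optimal for generic time-varying channels, and that DoF scale with the number of antennas (*spatial scale invariance*). See [9, §1].

### New results

Consider layers $0,\dots,L$ with two nodes each, and links between consecutive layers. Source $s_i$ in layer $0$ has a message for destination $t_i$ in layer $L$. Write $\bar u$ for the other node in the layer of $u$, and $\bar i=3-i$. As in [1], discard surplus antennas, so that for every link $x\to y$,
$$m_x\le r_{xy}+r_{x\bar y},\qquad n_y\le r_{xy}+r_{\bar xy}.\tag{1}$$
This loses nothing: the converse uses only rank bounds that hold with the reduced numbers.

Give a link the *weight* $r_{xy}$. Give a node the weight $c_u=\min(m_u,n_u)$, with $c_u=m_u$ at sources and $c_u=n_u$ at destinations. Define the *length* of a step from $x$ to $y$ by
$$\ell(x,y)=r_{\bar xy}.$$
Let $\operatorname{dist}(u,v)$ be the least length of a directed path from $u$ to $v$. It is $0$ if $u=v$, and $\infty$ if there is no path.

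**Theorem 1.** *For every $L\ge2$ and all antenna numbers and ranks, the DoF region is the set of $(d_1,d_2)\ge0$ satisfying the following bounds.*

- **(C)** *For each nonempty $I\subseteq\{1,2\}$, the sum $\sum_{i\in I}d_i$ is at most the weight of any set of nodes and links meeting all paths from $\{s_i\}_{i\in I}$ to $\{t_i\}_{i\in I}$.*
- **(M)** *For each link $x\to y$ and each $i$,*
$$d_1+d_2\le m_x+n_y-r_{xy}+\operatorname{dist}(s_i,\bar x)+\operatorname{dist}(y,t_i).$$

For $L=2$, the finite instances of (M) are exactly the bounds of [1, Theorem 1]. So the question left open there has a positive answer.

Now consider one hop with $K$ transmitter–receiver pairs. An *aligned system* is a family of subspaces $V_j\subseteq\mathbb C^{m_j}$ and $U_i\subseteq\mathbb C^{n_i}$ with $H_{ji}V_j\subseteq U_i$ for all $j\ne i$. Its *vector* is $(a,b)$, where $a_j=\dim V_j$ and $b_i=\operatorname{codim}U_i$. Let $\mathcal P\subset\mathbb R^{2K}$ be the convex hull of the vectors that occur for one generic channel realization.

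**Theorem 2.** *For every $K$ and all antenna numbers and ranks, the DoF region of the interference channel is*
$$\{d\ge0:\ (d,d)\in\mathcal P,\ \ d_i\le r_{ii}\text{ for all }i\}.$$

The polytope $\mathcal P$ is computed from the integers $m,n,r$ by a finite recursion (§6.3).

**Corollary 3.** *In both families, linear schemes are optimal. Multiplying all antenna numbers and ranks by a positive integer $q$ multiplies the DoF region by $q$.*

Some restriction on the topology is to be expected, since general two-unicast wired networks are already as hard as all multiple-unicast networks [14]. Constant channels are not treated here.

For Theorem 1, we turn the outer bounds into a metric on the nodes and realize that metric by subspaces, one triangle at a time. For Theorem 2, we match monomial alignment [6] with a Brascamp–Lieb entropy inequality. Sun [19] recently used related geometry for a different problem, symmetric distributed computation.

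### Two standard reductions

**Averaging.** In converses, all entropies are conditioned on the channel sequence. Let $p_t$ be the conditional total input power in slot $t$. Suppose a quantity in slot $t$ is at most $\gamma\log(1+p_t)+C(H(t))$, where $C$ is measurable and almost surely finite. Suppose it is also at most $\Gamma\log(1+p_t)+\Gamma$ for a constant $\Gamma$.

Then its average is at most $(\gamma+o(1))\log P$. To see this, use the second bound when $C$ exceeds a large constant. That event has small probability $\eta$, and by Jensen's inequality those slots contribute at most $\Gamma\eta\log P+O(1)$.

**Linear schemes.** Suppose that, on generic blocks of $T$ slots per hop, linear maps at the nodes deliver $k_i$ interference-free streams to user $i$. Then $(k_i/T)_i$ is in the DoF region. Choose the maps semialgebraically, discard the small fraction of blocks where their norms exceed a large constant, and use outer codes.

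## 2. The converse of Theorem 1

This section follows [1, 5]. Let $\operatorname{rk}(\Omega\to\Omega')$ be the generic rank of the transfer matrix between two sets of nodes.

Given a separating set as in (C), put on the source side all nodes reachable while avoiding it. Add those of its nodes whose weight is $m_u$. The rank across this cut is at most the weight of the set, so the cut-set bound gives (C).

For (M), take shortest paths from $s_i$ to $\bar x$ and from $y$ to $t_i$. Let $\Omega$ be the node set of the second path. Let $\Theta$ consist of the first path and all layers from that of $y$ onward.

The message $W_i$ is decodable from $Y_\Omega^T$, and both messages are decodable from $Y_\Theta^T$. By Fano's inequality and causality,
$$\begin{aligned}T(R_1+R_2)-o(T)&\le h(Y_\Omega^T)+h(Y^T_{\Theta\setminus\Omega}\mid Y_\Omega^T,W_i)\\&\le\sum_t\Big[h(Y_\Omega(t)\mid X_\Omega(t))+h(Y_{\Theta\setminus\Omega}(t)\mid Y_\Omega(t),X_\Theta(t))\Big].\end{aligned}$$

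Let $H$ and $H'$ be the transfer matrices from $\Theta^c$ to $\Omega$ and to $\Theta\setminus\Omega$. Write $H'=MH+E$, with $\operatorname{rank}E=\operatorname{rk}(\Theta^c\to\Theta)-\operatorname{rank}H$. Subtracting $MY_\Omega$ and the known inputs in the last entropy, and then averaging, gives
$$d_1+d_2\le\operatorname{rk}(\Omega^c\to\Omega)+\operatorname{rk}(\Theta^c\to\Theta)-\operatorname{rk}(\Theta^c\to\Omega).$$
The first rank is at most $n_y+\operatorname{dist}(y,t_i)$. The second is at most $m_x+\operatorname{dist}(s_i,\bar x)$. The third equals $r_{xy}$. This proves (M).

## 3. From the bounds to a metric

Fix a rational point satisfying (C) and (M), and put $D=d_1+d_2$. Such points are dense in the claimed region. We first choose the number $z_u$ of streams per slot carried by node $u$. Put
$$\tau_u=\min_i\,[\operatorname{dist}(\bar u,t_i)+\operatorname{dist}(s_i,u)].$$

**Lemma 4.** *There are rationals $0\le z_u\le\min(c_u,\tau_u)$ with $z_u+z_{\bar u}=D$, with $z_{s_i}=z_{t_i}=d_i$, and with $z_y\le z_x+\ell(x,y)$ for every link.*

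*Proof.* Deleting the links counted in the length of a path prevents any other path from stepping onto it. Hence (C) gives
$$\begin{gathered}\operatorname{dist}(s_{\bar i},t_i)\ge d_i,\qquad \operatorname{dist}(s_i,u)+\operatorname{dist}(s_i,\bar u)\ge d_{\bar i},\\ \operatorname{dist}(u,t_i)+\operatorname{dist}(\bar u,t_i)\ge d_i.\end{gathered}\tag{2}$$
Let $c'_u=c_u$ at relays, and $c'_{s_i}=c'_{t_i}=d_i$. Then also
$$c'_u+\operatorname{dist}(u,v)+c'_{\bar v}\ge D.\tag{3}$$
Indeed, $u$, $\bar v$ and the deleted links meet all source–destination paths. If $u$ or $\bar v$ is a terminal of flow $i$, apply (C) to flow $\bar i$ alone.

Put $b_u=\min(c'_u,\tau_u)$. By (2), $b_{s_i}=b_{t_i}=d_i$. We claim that
$$b_u+\operatorname{dist}(u,v)+b_{\bar v}\ge D.\tag{4}$$

First let $u=v$. We may assume that $u$ is a relay. The inequality $\tau_u+\tau_{\bar u}\ge D$ follows from (2): use its first inequality if the minimizing indices differ, and the other two if they agree. By (3) and symmetry, it remains to show
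$$c_u+\operatorname{dist}(u,t_i)+\operatorname{dist}(s_i,\bar u)\ge D.$$

- If $c_u=n_u$, let $x$ precede $\bar u$ on a shortest path from $s_i$. Apply (M) to $\bar x\to u$ and use $m_{\bar x}-r_{\bar xu}\le\ell(x,\bar u)$.
- If $c_u=m_u$, let $y$ follow $u$ on a shortest path to $t_i$. Apply (M) to $u\to y$ and use $n_y-r_{uy}\le\ell(u,y)$.

Next, every link satisfies
$$\tau_x+\ell(x,y)\ge b_y,\qquad \ell(x,y)+\tau_{\bar y}\ge b_{\bar x}.\tag{5}$$
For the first inequality, the path leaving $\bar x$ in the definition of $\tau_x$ steps to $\bar y$ or to $y$. The left side is then at least $\tau_y$ or, by (1), at least $n_y$. For the second, the path entering $\bar y$ comes from $\bar x$ or from $x$. The left side is then at least $\tau_{\bar x}$ or at least $m_{\bar x}$.

Now (4) follows by induction on the number of hops from $u$ to $v$. Either (3) applies directly, or (5) removes the first or last step.

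Put $\beta_v=\min_u[b_u+\operatorname{dist}(u,v)]$, so that $\beta_v+b_{\bar v}\ge D$. We show $\beta_y+\beta_{\bar y}\ge D$ by induction on the layer. This is clear if either value equals the corresponding $b$. Otherwise both minima are attained through predecessors. If the predecessors differ, use induction. If both are $x$, then by (1) the sum is at least $\beta_x+m_{\bar x}\ge D$.

Choose $z\le\beta$ backward, starting from $z_{t_i}=d_i\le\beta_{t_i}$. Given $z_y$ and $z_{\bar y}$, the required lower bound on $z_x$ is
$$\max\{0,\ z_y-\ell(x,y),\ z_{\bar y}-\ell(x,\bar y)\}.$$
It is at most $\beta_x$. The lower bounds for $x$ and $\bar x$ sum to at most $D$, by (1) and $z_y\le n_y$, $z_{\bar y}\le n_{\bar y}$. So we can choose $z_x+z_{\bar x}=D$. In layer $0$, the bounds $z_{s_i}\le d_i$ force equality. ∎

A *type* on a collection of pairs $\{u,\bar u\}$ consists of sizes $z_u\ge0$ with $z_u+z_{\bar u}=D$, and a pseudometric $\rho$ with
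$$\rho(u,\bar u)=D,\qquad |z_u-z_v|\le\rho(u,v)\le D-|z_u-z_{\bar v}|.\tag{6}$$
The upper bound equals $\min(z_u+z_v,\,2D-z_u-z_v)$.

**Lemma 5.** *There is a rational type on the nodes, with the sizes above and $\rho(s_i,t_i)=0$, for which the numbers $a_{xy}=\frac12(\rho(\bar x,y)+z_y-z_{\bar x})$ satisfy*
$$a_{xy}\le r_{xy},\qquad z_x+z_y-a_{xy}\le m_x+n_y-r_{xy}.\tag{7}$$

*Proof.* Replace each link $x\to y$ by an undirected edge of cost $2\ell(x,y)+z_x-z_y$. This cost is at least $|z_x-z_y|$. Join $t_i$ to $s_i$ at cost $0$, so that the layers form a cycle. Let $g$ be the resulting distance, and put
$$\rho(u,v)=\min\{g(u,v),\ z_u+z_v,\ 2D-z_u-z_v\}.$$
This is a pseudometric: it is the distance after adding two hubs, joined to each $u$ at costs $z_u$ and $D-z_u$.

For (6) we need $g(u,\bar u)\ge D$. Take a walk of cost less than $D$ between opposite nodes, with the fewest edges. Only its two ends share a layer. So it either has two edges in one hop or goes once around the cycle. In the first case, (1) and $z\le c$ give cost at least $D$. In the second, going forward from $\bar u$ to $u$ costs at least $2\tau_u+z_{\bar u}-z_u\ge D$. Both are contradictions.

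The edge from $\bar x$ to $y$ gives $a_{xy}\le r_{xy}$. If $\rho(\bar x,y)$ attains the upper bound in (6), then $a_{xy}=\min(z_x,z_y)$, and (7) is immediate.

Otherwise, a cheapest simple path from $y$ to $\bar x$ costs less than $D$, so it visits no layer twice. If it is the direct edge, then $a_{xy}=r_{xy}$ and (7) holds. If not, it runs forward through some $t_i$ and $s_i$, and
$$z_x+z_y-a_{xy}=D-\operatorname{dist}(y,t_i)-\operatorname{dist}(s_i,\bar x).$$
Then (7) is precisely (M). ∎

## 4. Realizing the metric

A *splitting* of a vector space $W$ is a decomposition $W=A_1\oplus A_2$. Any collection of splittings has a type, given by
$$z_u=\dim u,\qquad\rho(u,v)=\dim(u+v)-\dim(u\cap v).$$
In the scheme, each subspace represents the linear combinations of message symbols held by one node.

The *transition matrix* of two splittings $A,B$ expresses bases of $B_1,B_2$ in bases of $A_1,A_2$. Its block from $x$ to $y$ has rank
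$$z_y-\dim(y\cap\bar x)=\tfrac12(\rho(\bar x,y)+z_y-z_{\bar x}).$$

### 4.1 Two splittings

Put $\rho_{ij}=\rho(A_i,B_j)$, $\sigma=\min(\rho_{11},\rho_{22})$ and $\chi=\min(\rho_{12},\rho_{21})$. The *excess* $\sigma+\chi-D$ is nonnegative by the triangle inequality.

Let $\Pi_A$ be the projection onto $A_1$ along $A_2$, and define $\Pi_B$ likewise. As in the classical theory of two projections [20], put $\Delta=\Pi_A-\Pi_B$. Then $\Delta^2$ commutes with both projections, and $(\Pi_A+\Pi_B-I)^2=I-\Delta^2$.

Write $W=W_*\oplus W'$. Here $W'$ is the sum of the generalized eigenspaces of $\Delta^2$ for $0$ and $1$, and $W_*$ is the sum of the others. Every $A_i\cap B_j$ lies in $W'$. It follows that all four subspaces meet $W_*$ in half its dimension, and that the excess of $W$ is $\dim W_*$ plus the excess of $W'$.

Call the pair *$\kappa$-regular* if $\dim W_*$ equals the excess and every eigenvalue of $\Delta^2$ on $W_*$ has algebraic multiplicity at most $\kappa$. Among pairs of a fixed type, this condition is constructible and open in the usual topology. So if it holds for one pair, it holds generically.

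**Lemma 6.** *Two $\kappa$-regular pairs of the same type have, in suitable bases, transition matrices whose difference has rank at most $2\kappa$.*

*Proof.* On $W_*$ we can identify $A_1$ with $A_2$ so that $B_1=\{(x,x)\}$ and $B_2=\{(x,\Lambda x)\}$. Then $\Delta^2|_{A_1}=(I-\Lambda)^{-1}$. So $\Lambda$ is similar to a direct sum of at most $\kappa$ companion matrices. Such a sum differs from the nilpotent shift in at most $\kappa$ columns.

On $W'$ the excess is zero, and the type is determined by that of $W$. After relabeling, and possibly exchanging $A$ with $B$, we have $\rho_{11}+\rho_{12}=\dim W'$. This says that $A_1=E_1\oplus E_2$, where $E_j=A_1\cap B_j$.

Write $B_j=E_j\oplus B'_j$. Then $A_2$ is the graph of a map $B'_1\oplus B'_2\to E_1\oplus E_2$. Changing the complements $B_j'$ removes its diagonal blocks. The ranks of the other two blocks are determined by the numbers $\dim(A_2\cap B_j)$. So the type determines the configuration on $W'$ up to isomorphism. ∎

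Losing a bounded number of dimensions to match two different spectra is the mechanism of aligned interference neutralization [2].

### 4.2 Three splittings

**Proposition 7.** *Let $\theta$ be a rational type on three pairs $A,B,C$. There are $q$ and $\kappa$ such that, for every multiple $T$ of $q$, the type $T\theta$ is realized by three splittings, any two of which are $\kappa$-regular.*

*Proof.* Scale $\theta$ so that the rational numbers below are integers. View the six symbols as the vertices of an octahedron, with twelve edges and eight faces $ijk=\{A_i,B_j,C_k\}$. A bar denotes the opposite vertex, edge or face. Each of the sides $AB,BC,CA$ has two *straight* edges, with equal indices, and two *crossed* edges.

We construct a base configuration whose distances are at most $\rho$, and then deform it.

**Step 1: the base.** A *routing* is a space $\bigoplus_FV_F$, indexed by faces, in which $u$ is realized as $\bigoplus_{F\ni u}V_F$. Put $\nu_F=\dim V_F$. On each side of a routing, both straight edges have one length $x$, and both crossed edges have length $D-x$.

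A routing with given sizes and given $x_{AB},x_{BC},x_{CA}$ exists if:

- **(a)** $|z_{A_1}-z_{B_1}|\le x_{AB}\le D-|z_{A_1}-z_{B_2}|$, and likewise on the other sides;
- **(b)** the three numbers $x$ satisfy the triangle inequalities and have sum at most $2D$.

Indeed, the data determine $\nu_{ijk}$ up to adding a multiple of $(-1)^{i+j+k}$. A nonnegative choice exists when $\nu_F+\nu_{F'}\ge0$ for all faces of opposite parity. For adjacent faces this is (a), and for opposite faces it is (b).

By (6), condition (a) holds throughout the nonempty box in which $x\in[D-\chi,\sigma]$ on each side.

*Case 1: some point of the box satisfies (b).* Take the routing at a rational such point as the base.

*Case 2: no point does.* By (a), any two of the four numbers $\nu_F+\nu_{\bar F}$ have nonnegative sum. So exactly one is negative at each point. Since the box is connected, it is always the same one. Relabel so that it is $\nu_{111}+\nu_{222}=D-\frac12\sum x$. Then
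$$y:=\tfrac12(D-\chi_{AB}-\chi_{BC}-\chi_{CA})>0.$$

Choose a shortest crossed edge on each side. The crossed edges form a hexagon, and we have chosen one from each opposite pair. The chosen edges are therefore consecutive or form a perfect matching. Consecutive edges would join opposite vertices with total length less than $D$. So they form a matching; call them *matched*.

A *swap plane* is $\mathbb C^2$ with three distinct lines, one assigned to both ends of each matched edge. Its distances are $0$ on matched edges and $2$ otherwise. Take as the base the direct sum of $y$ swap planes and a routing with sizes $z_u-y$ and
$$x_{AB}=\chi_{BC}+\chi_{CA},\quad\text{and cyclically.}$$
This routing exists. Condition (b) is clear, and (a) follows from $\chi_{AB}\ge|z_{A_1}-z_{B_2}|$ and its analogues. It has $\nu_{111}=\nu_{222}=0$.

On side $AB$ of the base, the straight edges have length $D-\chi_{AB}\le\sigma_{AB}$, and the matched edge has length $\chi_{AB}$. The other crossed edge has length $D-\chi_{BC}-\chi_{CA}$. This is at most its $\rho$-length, because together with its two matched neighbors it joins opposite vertices.

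In both cases, denote the base subspaces by $u^0$ and their distances by $\rho^0$. Put $k_e=(\rho_e-\rho_e^0)/2\ge0$. It vanishes on matched edges. On each side,
$$\sigma+\chi-D=2\min(k_{11},k_{22})+2\min(k_{12},k_{21}).\tag{8}$$
Let the edge $e$ lie in the faces $F,F'$, and let $e',e''$ be the other edges of $F$. Then
$$k_e\le\min(\nu_F+\nu_{F'},\ \nu_{\bar F}+\nu_{\bar F'}),\tag{9}$$
$$k_e\le k_{e'}+k_{e''}+\nu_{F'}+\nu_{\bar F'}\quad\text{if }\nu_F>0.\tag{10}$$
Both are trivial if $e$ is matched. Otherwise (9) is the upper bound in (6), and (10) is the triangle inequality on $F$. The swap planes cancel in (10), because every face other than $111$ and $222$ contains exactly one matched edge.

**Step 2: the linearized problem.** We construct maps
$$N_e:V_F\oplus V_{F'}\to V_{\bar F}\oplus V_{\bar F'}.$$
Write $N_e^F$ for the diagonal block $V_F\to V_{\bar F}$. We require:

1. $\operatorname{rank}N_e=k_e$;
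2. $\sum_{e\subset F}N_e^F=0$ for every face;
3. $N_{\bar e}N_e$ has $\min(k_e,k_{\bar e})$ nonzero eigenvalues, counted with multiplicity.

For each pair $e,\bar e$, list a maximal set of matrix positions in distinct rows and columns, beginning with as many as possible in the two off-diagonal blocks. Let $N_e$ have ones in the first $k_e$ positions. Let $N_{\bar e}$ have ones in the transposes of the first $k_{\bar e}$ positions. By (9) this is possible, and it gives properties 1 and 3.

Any listed position in block $F$ is preceded by $\nu_{F'}+\nu_{\bar F'}$ off-diagonal positions. So by (10), the rank of $N_e^F$ is at most
$$j_e^F=\min(k_e,\ k_{e'}+k_{e''},\ \nu_F,\ \nu_{\bar F}).$$

We raise it to exactly $j_e^F$. Write $N_e^F=\pi N_e\iota$, with $\iota$ the inclusion and $\pi$ the projection. Generic small changes of $\pi$ and $\iota$ give rank $\min(k_e,\nu_F,\nu_{\bar F})$. Making them one row or column at a time passes through every intermediate rank. These changes amount to multiplying $N_e$ on both sides by matrices near the identity that leave the other diagonal block unchanged. Properties 1 and 3 persist.

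On each face, the three numbers $j_e^F$ satisfy the triangle inequalities. So there are three rectangular diagonal matrices with these ranks and sum zero. Multiply each $N_e$ separately, on both sides, by invertible block-diagonal matrices so that its diagonal blocks become the chosen matrices. Now properties 1 and 2 hold.

To restore property 3, choose generic $g_F\in GL(V_F)$ and $h_F\in GL(V_{\bar F})$ independently for all eight faces. Replace $N_e$ by $(h_F\oplus h_{F'})N_e(g_F\oplus g_{F'})$. This preserves properties 1 and 2. The edges $e$ and $\bar e$ involve four distinct faces, so for that pair some choice undoes the preceding multiplications. Property 3 is thus a nonempty Zariski-open condition for each pair, and it holds generically for all pairs.

**Step 3: lifting the solution.** Represent a subspace near $u^0$ as the graph of $\phi_u:u^0\to\bar u^0$. Orient the edges along $A\to B\to C\to A$. For $e=uv$, define
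$$\mu_e(\phi):u^0\oplus v^0\to W,\qquad(x,x')\mapsto x+\phi_ux-x'-\phi_vx'.$$
Eliminating the invertible part of $\mu_e(0)$ leaves a holomorphic Schur complement
$$S_e(\phi):u^0\cap v^0\to W/(u^0+v^0).$$
It vanishes at $0$, and its derivative there is induced by $\phi_u-\phi_v$. The deformed distance is $\rho_e^0+2\operatorname{rank}S_e$. We regard $N_e$ as a map between these same spaces, extended by zero on swap planes.

Write $S\sim S'$ if $S'=RSR'$, with $R,R'$ holomorphic and equal to $I$ at $0$. The class of a Schur complement is unchanged if we change the complements used in the elimination, or replace $\mu$ by some $\mu'\sim\mu$. In either case
$$\operatorname{diag}(I,S')R'=R\operatorname{diag}(I,S),$$
where the lower right blocks of $R(0)$ and $R'(0)$ are identities. Comparing lower right blocks gives $S\sim S'$.

*Claim. For each face $F=\{u,v,w\}$, its three maps $S_e$ are equivalent to maps whose $F$-blocks sum to zero identically.*

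We may assume $\nu_F>0$. Then $u,v,w$ use only two lines of each swap plane. So $W=\bigoplus W_{abc}$, where the bits $a,b,c$ record membership in $u^0,v^0,w^0$. Here $W_{111}=V_F$ and $W_{000}=V_{\bar F}$.

Consider the special deformations given by graphs of maps
$$\psi_u:W_{11*}\to W_{00*},\qquad\psi_v:W_{*11}\to W_{*00},\qquad\psi_w:W_{1*1}\to W_{0*0},$$
each extended by zero on the other summands of its subspace.

Together with the action of $GL(W)$, these span all tangent directions of the triple. A block $\operatorname{Hom}(W_\alpha,W_\beta)$ occurs in the tangent space once for each subspace containing $W_\alpha$ but not $W_\beta$. The group supplies the direction common to these copies. If there are two copies, the maps $\psi$ supply one of them. If there are three, they supply all three.

By the submersion theorem, every nearby triple is the image of a special triple under some $g\in GL(W)$, with $(g,\psi)$ holomorphic in $\phi$ and equal to $(I,0)$ at $0$.

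For a special triple, solve $x+\psi_ux-x'-\psi_vx'\in W_{00*}$. This forces $x'_{01*}=0$ and $x_{11*}=x'_{11*}$, and it determines $x_{10*}$. The Schur complement is therefore
$$x_{11*}\mapsto\psi_ux_{11*}-(\psi_vx_{111})_{000}.$$
Its $F$-block is $\psi_u^F-\psi_v^F$. The three cyclic differences sum to zero, which proves the claim.

The two faces of an edge concern disjoint sets of rows and disjoint sets of columns. Assemble the corresponding rows of the left multipliers and columns of the right multipliers, using the identity elsewhere. This gives one $\tilde S_e\sim S_e$ that works for both faces. Thus $\tilde S=(\tilde S_e)$ takes values in the linear space $\mathcal N$ of all edge maps satisfying property 2.

The derivative of $\tilde S$ at $0$ is that of $S$, and it maps onto $\mathcal N$. We check this block by block.

- In a block $V_F\to V_G$, the variables are the $\phi_u$ with $u\in F\setminus G$, and the outputs are their pairwise differences. Two variables give one free output. Three variables occur when $G=\bar F$, and they give every triple with sum zero.
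- A block involving a swap plane has outputs only on matched edges. These edges are disjoint, so the outputs are free.

The submersion theorem now gives a holomorphic curve $\phi(\varepsilon)$ with $\phi(0)=0$ and $\tilde S(\phi(\varepsilon))=\varepsilon N$. For small $\varepsilon\ne0$, it realizes the required type.

**Step 4: regularity.** Consider side $AB$ and the edge $e=A_1B_1$. At the base, $\Delta^2=I$ on swap planes and on crossed routing summands, while $\Delta=0$ on straight routing summands. The compression of $\Delta'(0)$ to the straight summands is
$$\begin{pmatrix}0&-N_{\bar e}\\N_e&0\end{pmatrix}.$$
By property 3 and first-order eigenvalue perturbation, $\Delta(\varepsilon)^2$ has at least $2\min(k_{11},k_{22})$ nonzero eigenvalues tending to $0$.

In Case 1, apply the same argument to $\Pi_A+\Pi_B-I$. It gives at least $2\min(k_{12},k_{21})$ eigenvalues of $\Delta^2$ that differ from $1$ and tend to $1$. In Case 2 this number is zero.

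By (8), $\dim W_*$ equals the excess, and all eigenvalues on $W_*$ tend to $0$ or $1$. We can therefore choose $\varepsilon_1,\varepsilon_2,\dots$ so that, on every side, their spectra on $W_*$ are pairwise disjoint. Direct sums of these configurations prove the proposition, with $\kappa$ the dimension of one summand. ∎

## 5. Achievability in Theorem 1

**Lemma 8.** *Let $z,a$ be as in Lemma 5, and let $Tz,Ta$ be integral. Fix a nonempty Zariski-open set of hop matrices with node sizes $Tz$ and block ranks $Ta$. Linear processing at the individual nodes turns $T$ generic uses of the corresponding physical hop into a member of this set.*

*Proof.* The eight factor matrices of a hop form a representation of a quiver of type $\tilde A_7$. For such a quiver, a generic representation of dimension $T\alpha$ is a direct sum of $T$ representations of dimension $\alpha$. This is [15, Theorem 3.8], since all roots are real or isotropic. So, after changes of basis at the nodes, $T$ generic uses form one generic hop with all parameters multiplied by $T$. We may therefore take $T=1$.

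First we show that a transmitter with parameters $(m;r_1,r_2)$ satisfying (1) can be reduced to $(m';r'_1,r'_2)$, preserving genericity, whenever
$$m'\le m,\qquad r'_j\le\min(r_j,m'),\qquad m'-r'_j\le m-r_j,\qquad m'\le r'_1+r'_2.$$
The kernels of its two links are independent. Choose subspaces of dimensions $m'-r'_j$ in them, and restrict the input to a generic $m'$-dimensional space containing both. The new ranks are $r'_j$, and the new kernels are independent.

To check genericity, note that jointly injective pairs of surjective right factors form a single open orbit under changes of basis. So we can fix the right factors and the restriction, while the left factors remain generic. The new left factors are restrictions of generic maps, and the new right factors again lie in the open orbit. A generic input basis then gives a generic hop.

By transposition, the same reduction applies at receivers.

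By (6), we have $0\le a_{xy}\le\min(z_x,z_y)$, and the parameters $(z,a)$ satisfy (1). Reduce each transmitter $x$ to $z_x$ antennas, with ranks
$$r'_{xy}=\max(a_{xy},\ r_{xy}-m_x+z_x).$$
Discard surplus receive antennas, leaving $n'_y=\min(n_y,r'_{xy}+r'_{\bar xy})$. By (7) and $z_y\le a_{xy}+a_{\bar xy}$, we have $r'_{xy}-a_{xy}\le n'_y-z_y$. So each receiver can be reduced to $z_y$ antennas with ranks $a_{xy}$. ∎

Apply Proposition 7 to the layers $(0,l,l+1)$, for $1\le l<L$, with the type from Lemma 5. Take common values of $q$ and $\kappa$, and let $T$ be a multiple of $q$.

Every hop is a side of one of these triangles. So a generic matrix with its sizes $Tz$ and ranks $Ta$ is invertible and $\kappa$-regular. By Lemma 8, we can turn physical hop $l$ into such a matrix $G_l$.

Write $\approx$ for equality up to a matrix whose rank is bounded independently of $T$. We claim that the relays can make the transfer matrix $M_l$ from layer $0$ to layer $l$ agree, in this sense, with the transition matrix of a $\kappa$-regular pair of the prescribed type. For $l=1$, take $M_1=G_1$.

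For the inductive step, the triangle $(0,l,l+1)$ supplies regular transition matrices with $E_{0,l+1}=E_{l,l+1}E_{0,l}$. By Lemma 6,
$$M_l\approx R_1E_{0,l}R_0,\qquad G_{l+1}\approx R_3E_{l,l+1}R_2,$$
where the $R_j$ are invertible and block diagonal. The relays of layer $l$ apply $R_2^{-1}R_1^{-1}$, which requires no cooperation between them. Then $M_{l+1}\approx R_3E_{0,l+1}R_0$, as claimed.

Since $\rho(s_i,t_i)=0$, the matrix $M_L$ is an invertible block-diagonal matrix plus an error of bounded rank. Each source restricts its input to the kernel of its columns of the error. User $i$ then receives $Td_i-O(1)$ streams without interference. Letting $T\to\infty$ proves Theorem 1. ∎

## 6. Proof of Theorem 2

Grassmannians are projective, so the channels admitting a given vector $(a,b)$ form a Zariski-closed set. A vector that occurs generically therefore occurs for every channel, and no other vector occurs for a generic channel.

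Shrinking the $V_j$ and enlarging the $U_i$ shows that $\mathcal P$ is closed downward in the nonnegative orthant. Hence, within that orthant, $\mathcal P$ is described by inequalities with nonnegative coefficients.

### 6.1 Converse

Let $[X]$ denote $X$ rounded to a fixed full lattice. The next lemma is an entropy form of the regularized Brascamp–Lieb inequality [17]. We include a proof, using the induction of [16]. See [18] for related inequalities with independent inputs.

**Lemma 9.** *Let $M_i:E\to E_i$ be linear maps of finite-dimensional complex inner product spaces. Let $p_i,\gamma\ge0$ satisfy $\dim V\le\gamma+\sum_ip_i\dim M_iV$ for every subspace $V\subseteq E$. Then, uniformly over random vectors $X$ in $E$ with finite second moment,*
$$H([X])\le\sum_ip_iH([M_iX])+\gamma\log(1+\mathbb E\|X\|^2)+O(1).$$

*Proof.* We use two elementary facts:

- $H([X])\le\dim E\cdot\log(1+\mathbb E\|X\|^2)+O(1)$;
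- $H([MX]\mid[X])=O(1)$ for every fixed linear map $M$.

Induct on $\dim E$. The admissible $(p,\gamma)$ form a polyhedron in the nonnegative orthant. Since entropies are nonnegative, it suffices to treat its vertices.

Suppose that no proper nonzero subspace gives equality at the vertex. Then at most one coordinate is nonzero. So either $\gamma\ge\dim E$, or some $p_i\ge1$ with $M_i$ injective. The two facts settle these cases.

Otherwise, let a proper nonzero $V$ give equality. The restrictions to $V$ satisfy the hypothesis with $(p,\gamma)$. By subtraction, the induced maps $\bar M_i:E/V\to E_i/M_iV$ satisfy it with $(p,0)$.

Write $X=X'+X''$, with $X'\in V$ and $X''\perp V$. The chain rule and the second fact give
$$H([X])\le H([X''])+H([X']\mid[X''])+O(1),$$
$$H([M_iX])\ge H([\bar M_iX''])+H([M_iX']\mid[X''])-O(1).$$
Apply induction to $X''$ and to the conditional laws of $X'$, and use Jensen's inequality. ∎

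Fix weights $\lambda,\mu\ge0$, and put
$$\gamma=\max_{(a,b)\in\mathcal P}(\lambda\cdot a+\mu\cdot b)-\mu\cdot n.$$
Then $\gamma\ge0$, because $(0,n)\in\mathcal P$. Let $M_iX=\sum_{j\ne i}H_{ji}X_j$. Choose $\Lambda$ larger than every $\lambda_j$ and larger than $\sum_j\lambda_jm_j$.

For a generic channel, every subspace $V\subseteq\bigoplus_j\mathbb C^{m_j}$ with coordinate projections $V_j$ satisfies
$$\Lambda\dim V-\sum_j(\Lambda-\lambda_j)\dim V_j-\sum_i\mu_i\dim M_iV\le\gamma.$$
If $V=\bigoplus_jV_j$, this is the definition of $\gamma$, with $U_i=M_iV$. Otherwise $\dim V\le\sum_j\dim V_j-1$, and the left side is negative.

Divide by $\Lambda$, and apply Lemma 9 to the coordinate projections and the maps $M_i$. For independent lattice-valued inputs $\hat X_j$ we have $H(\hat X)=\sum_jH(\hat X_j)$, so
$$\sum_j\lambda_jH(\hat X_j)-\sum_i\mu_iH([M_i\hat X])\le\gamma\log(1+\mathbb E\|\hat X\|^2)+C(H).\tag{11}$$
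The best constant $C(H)$ is measurable, since it is a supremum over finitely supported laws with rational probabilities.

Now take any reliable code of length $T$. Put $\hat X_j(t)=[X_j(t)]$ and $Q_i(t)=[M_i(t)\hat X(t)]$. Given the channels and the past $\hat X^{t-1}$, the current inputs $\hat X_j(t)$ are still independent. So (11), the chain rule and averaging give
$$\sum_j\lambda_jH(\hat X_j^T)-\sum_i\mu_iH(Q_i^T)\le T(\gamma+o(1))\log P.\tag{12}$$

Given $\hat X_j$ and the other inputs, the remainder of $Y_j$ has bounded power. Fano's inequality therefore gives
$$TR_j\le H(\hat X_j^T)+O(T).$$

Also, $Q_i$ is a function of the interfering inputs, and $M_iX+Z_i-Q_i$ has bounded second moment. Hence $h(Y_i^T\mid W_i)\ge H(Q_i^T)-O(T)$, and
$$TR_i\le Tn_i\log P-H(Q_i^T)+O(T).$$

Combining these bounds with (12) gives $\lambda\cdot d+\mu\cdot d\le\gamma+\mu\cdot n$ for all $\lambda,\mu\ge0$. Thus $(d,d)\in\mathcal P$. The inequality $d_i\le r_{ii}$ is the point-to-point bound.

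### 6.2 Achievability

**Vertices have rational formulas.** Let $\mathbb F$ be the field of rational functions in the factor entries of the cross links. By the closedness noted above, the generic vectors are exactly those that occur over $\overline{\mathbb F}$.

A vertex of $\mathcal P$ is the vector of only one aligned system over $\overline{\mathbb F}$. Indeed, the sum and the intersection of two such systems are aligned, and their vectors average to the vertex. Both vectors must then equal the vertex, so the two systems coincide.

The unique system is Galois invariant, and hence defined over $\mathbb F$. Clearing denominators gives bases of polynomial vectors.

**Aligning the interference.** Let $d$ be a rational point of the claimed region. Write
$$(d,d)=\frac1q\sum_{k=1}^q(a^k,b^k),$$
where the $(a^k,b^k)$ are vertices, possibly repeated. Let $(V_j^k,U_i^k)$ be their aligned systems. Let $e$ bound the degrees of the basis vectors of all $V_j^k$ and of their images under the cross links.

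Let $\mathcal R_s$ be the space of polynomials of degree at most $s$ in the cross-link variables. Introduce new variables $\xi_1,\dots,\xi_q$, which take generic, publicly known values in each slot. Use $T=q\dim\mathcal R_{s+e}$ slots.

The beamforming vectors of transmitter $j$ are the evaluations, over these slots, of the polynomial vectors
$$\xi_kfv,\qquad 1\le k\le q,$$
where $f$ runs over a basis of $\mathcal R_s$ and $v$ runs over the basis of $V_j^k$.

Their entries lie in the $T$-dimensional space $\bigoplus_k\xi_k\mathcal R_{s+e}$. Evaluation at $T$ generic points is injective on this space. So the beamforming vectors are independent, and their number is
$$\alpha_j=qd_j\dim\mathcal R_s=(1-o(1))Td_j\qquad(s\to\infty).$$

The interference at receiver $i$ lies in the evaluation of $\bigoplus_k\xi_k(U_i^k\cap\mathcal R_{s+e}^{n_i})$. Each $U_i^k$ projects injectively to some $n_i-b_i^k$ coordinates. So the interference has dimension at most $T(n_i-d_i)$, and its annihilator has dimension $\beta_i\ge Td_i$.

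**The desired signal survives.** Fix $i$. Let $B_t$ be the slot-$t$ rows of the beamforming matrix. Let $A_t$ be the slot-$t$ columns of a matrix whose rows form a basis of the annihilator. These matrices do not depend on the direct links. We must show that
$$G=\sum_tA_tH_{ii}(t)B_t$$
has rank $\alpha_i$.

For a set $J$ of slots, the generic rank of $(A_t)_{t\in J}$ is submodular in $J$. By symmetry among the slots, it depends only on $|J|$. It is therefore concave in $|J|$, and so is at least $|J|\beta_i/T$. Likewise, $(B_t)_{t\in J}$ has rank at least $|J|\alpha_i/T$.

Each $H_{ii}(t)$ is a sum of $r_{ii}$ generic rank-one matrices. We use the following consequence of the matroid intersection theorem and Rado's theorem; see [21]. If $u_g$ and $v_g$ are independent generic vectors in subspaces $S_g$ and $S'_g$, then
$$\operatorname{rank}\sum_gu_gv_g^{\top}=\min_{I,I'}\Big[\dim\sum_{g\in I}S_g+\dim\sum_{g\in I'}S'_g+\#\{g\notin I\cup I'\}\Big].$$
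Let $J$ and $J'$ be the sets of slots met by a minimizing $I$ and $I'$. Then
$$\operatorname{rank}G\ge\frac{|J|\beta_i}T+\frac{|J'|\alpha_i}T+r_{ii}(T-|J\cup J'|)\ge\alpha_i,$$
because $\alpha_i\le Td_i\le\min(\beta_i,Tr_{ii})$. So all streams can be decoded. Letting $s\to\infty$ proves Theorem 2. ∎

### 6.3 Computing the region, and proof of Corollary 3

Form a quiver with a vertex for each transmitter, each receiver and each cross link. Each cross link has an arrow from its transmitter and an arrow to its receiver. Let $\alpha$ be the dimension vector with entries $m_j$, $n_i$ and $r_{ji}$. Aligned systems are exactly the transmitter and receiver parts of subrepresentations.

Write $\beta\hookrightarrow\alpha$ if a generic representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$. Put $\langle\beta,\delta\rangle=\sum_v\beta_v\delta_v-\sum_{u\to v}\beta_u\delta_v$. Schofield [15, Theorems 3.3 and 5.4] proves that, for $0\le\beta\le\alpha$, the following are equivalent:

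1. $\beta\hookrightarrow\alpha$;
2. $\operatorname{Ext}^1(M,N)=0$ for some representations $M,N$ of dimensions $\beta$ and $\alpha-\beta$;
3. $\langle\beta',\alpha-\beta\rangle\ge0$ for all $\beta'\hookrightarrow\beta$.

Since $\alpha\hookrightarrow\alpha$ always holds, condition 3 is a finite integer recursion that computes $\mathcal P=\mathcal P(\alpha)$.

Condition 2 is preserved by taking $q$ copies of $M$ and $N$. Hence $q\mathcal P(\alpha)\subseteq\mathcal P(q\alpha)$.

Conversely, a vector that occurs generically for $q\alpha$ also occurs for a direct sum of $q$ generic representations of dimension $\alpha$. A subrepresentation of this sum has a filtration whose factors are subrepresentations of the summands. So its vector lies in $q\mathcal P(\alpha)$.

The region of Theorem 2 therefore scales as claimed. The bounds of Theorem 1 are homogeneous, and both schemes are linear. This proves Corollary 3. ∎
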